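\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\title{Sums of closed ideals of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the sum of two closed ideals in the algebra of bounded operators
on a classical Banach space need not be closed, and that the lattice of closed
ideals need not satisfy any non-trivial lattice identity.
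For $L_p$ with $p\ne 2$, for $C[0,1]$ and for $\ell_p\oplus\ell_q$ with $p\ne q$,
this lattice contains a free lattice on $2^{\cc}$ generators,
no two of which have closed sum.
\end{abstract}

\maketitle

\section{Introduction}

The closed two-sided ideals of a Banach algebra form a lattice, in which the
meet of two ideals is their intersection and the join is the closure of their sum.
In a C*-algebra the sum is already closed and the lattice is distributive.
In a general Banach algebra the sum may fail to be closed; see Dixon~\cite{dix}.
The connection between closed sums and the modular law goes back to
Mackey~\cite{mac}.

Let $\cl B(X)$ be the algebra of bounded operators on a Banach space $X$.
Its closed ideals were determined by Calkin~\cite{cal} for $X=\ell_2$, and by
Gohberg, Markus and Feldman~\cite{gmf} for $c_0$ and $\ell_p$, $1\le p<\infty$.
For the other classical spaces, much of the work since Pietsch's book~\cite{pie}
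has concerned the number of closed ideals.
Continuum many were found by Schlumprecht and Zs\'ak~\cite{sz} for
$\ell_p\oplus\ell_q$, $1<p<q<\infty$, and by Johnson, Pisier and
Schechtman~\cite{jps} for $L_1$, $C[0,1]$ and $L_\infty$.
The largest possible number, $2^{\cc}$, was reached by Johnson and
Schechtman~\cite{js} for $L_p$, $1<p\ne2<\infty$, and by Freeman, Schlumprecht
and Zs\'ak~\cite{fsz2} for $\ell_p\oplus\ell_q$.

These results produce large chains and large copies of power sets, all of which
can occur in a distributive lattice. They do not decide two basic
questions about the lattice operations. \emph{Is the sum of two closed ideals of
$\cl B(X)$ closed? Is the lattice of closed ideals modular?}
We know of no earlier answer for any of the spaces $L_p$ ($p\ne2$), $C[0,1]$ or
$\ell_p\oplus\ell_q$ ($p\ne q$). Here we show that both answers are negative for
all of them. In fact, the only identities which hold in their lattices of closed
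ideals are those which hold in every lattice.

In Section 2 we model an arbitrary countable lattice by subspaces of $\ell_1$.
Each join is produced by pairs of vectors whose angles tend to zero, and this
leaves the meets undisturbed.

Section 3 transfers the model to a Banach algebra. We introduce the notion of a
\emph{diagonal system}, and prove that the closed ideals of an algebra with such a
system contain a free lattice on $2^{\cc}$ generators (Theorem~\ref{free}).

Section 4 contains the probabilistic estimate from which diagonal systems are
obtained. The use of redundant, almost orthogonal families of vectors, and of
averaging functionals to separate the ideals they generate, is due to Freeman,
Schlumprecht and Zs\'ak~\cite{fsz1,fsz2}. Almost disjoint sets of scales are used
as in \cite{js,fsz2}, and the change of density in $L_1$ as in \cite{jps}.
Those arguments distinguish families which live at different scales.
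We have to distinguish the linear combinations of many families at the
\emph{same} scale, and for this we compute the averaging functionals
asymptotically (Proposition~\ref{asym}).

The main result, Theorem~\ref{main}, is proved in Section 5. As a corollary, the sum
of two closed operator ideals in the sense of Pietsch need not be closed.

\vspace{2ex}

\noindent\textbf{Notation} The scalars are real or complex, and
$\cc=2^{\aleph_0}$. If $\cl A$ is a unital Banach algebra, $\Id(\cl A)$ is its
lattice of closed two-sided ideals. A family in a lattice is \emph{free} if every
equation between lattice polynomials in distinct members of the family is an
identity of all lattices; equivalently, the family freely generates a free lattice.

We write $(e_i)$ for the unit vectors of a sequence space,
$\sca{x,y}=\sum_i x(i)y(i)$ for the bilinear pairing, and $p'$ for the exponent
conjugate to $p$. The normalised trace of an operator $W$ on $\ell_2^n$ is $\tr W$.
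A \emph{sign vector} in $\ell_2^n$ is a vector all of whose coordinates are
$\pm n^{-1/2}$. Finally, $L_p=L_p[0,1]$.

\section{Subspaces at angle zero}

In this section $\ell_1$ is indexed by $0,1,2,\dots$ and is paired with itself.
For $E\subseteq\ell_1$ we put
$E^\perp=\{u\in\ell_1:\sca{u,t}=0\text{ for all }t\in E\}$.
Closures are taken in the norm of $\ell_1$.

\begin{proposition}\label{model}
Let $L$ be a countable lattice. There are linear subspaces $E_a\subseteq\ell_1$,
$a\in L$, such that for all $a,b\in L$:

(i) if $a\le b$ then $E_a\subseteq E_b$;

(ii) $E_{a\vee b}\subseteq\overline{E_a+E_b}$;

(iii) $E_{a\wedge b}^\perp\subseteq\overline{E_a^\perp+E_b^\perp}$;

(iv) if $a\not\le b$, then $\sca{u,t}=1$ for some $t\in E_a$ and $u\in E_b^\perp$.
\end{proposition}

\begin{proof}
We construct vectors $x_0,x_1,\dots$ with labels $\lambda(0),\lambda(1),\dots$ in $L$.
Let $x_0=e_0$, with any label. At step $m\ge1$ we take a triple $(v,a,b)$ with
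$v\le 2m-2$ and $\lambda(v)\le a\vee b$, and put
\begin{align*}
x_{2m-1}&=x_v+K_me_{2m-1}, & \lambda(2m-1)&=a,\\
x_{2m}&=-K_me_{2m-1}+2^{-m}e_{2m}, & \lambda(2m)&=b.
\end{align*}
Here $K_m=2^mD_{m-1}$, where $D_m=\max_{i\le 2m}\nor{x_i}_\infty$.
We arrange that every triple with $\lambda(v)\le a\vee b$ is used infinitely often.
To do so, list all triples $(v,a,b)$, each infinitely many times, and use the $m$-th
entry at step $m$ if it is allowed, and $(0,\lambda(0),\lambda(0))$ otherwise.

The vectors $x_0,\dots,x_{2m}$ form a basis of
$H_m=\operatorname{span}\{e_0,\dots,e_{2m}\}$. Define
$$E_d=\operatorname{span}\{x_i:\lambda(i)\le d\}\qquad(d\in L).$$
Then (i) is clear, and (ii) follows from
$x_{2m-1}+x_{2m}=x_v+2^{-m}e_{2m}$.

\smallskip

\noindent\textit{Claim.} Let $d\in L$ and $u\in H_m$, and suppose that
$\sca{u,x_i}=0$ whenever $i\le2m$ and $\lambda(i)\le d$.
Put $M=\max_{i\le2m}|\sca{u,x_i}|$. Then there is $\tilde u\in E_d^\perp$ which agrees
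with $u$ in the coordinates $0,\dots,2m$ and satisfies
$\nor{\tilde u-u}_1\le 2^{-m}M/D_m$.

\smallskip

We define the remaining coordinates of $\tilde u$ two at a time, keeping
$|\sca{\tilde u,x_i}|\le M$ for all $i$, and $\sca{\tilde u,x_i}=0$ when
$\lambda(i)\le d$. Let $l>m$, let $(v,a,b)$ be the triple used at step $l$, and let
$\xi=\sca{\tilde u,x_v}$, which is already determined. Put $\tilde u(2l)=0$.
If $a\not\le d$, put $\tilde u(2l-1)=0$; the values of $\tilde u$ at $x_{2l-1}$ and
$x_{2l}$ are then $\xi$ and $0$. If $a\le d$, put $\tilde u(2l-1)=-\xi/K_l$; the values
are then $0$ and $\xi$. In the second case, if also $b\le d$, then
$\lambda(v)\le a\vee b\le d$ and so $\xi=0$. Thus both conditions are preserved.
Since $\sum_{l>m}K_l^{-1}\le2^{-m}/D_m$, the Claim follows.

\smallskip

To prove (iii), let $w\in E_{a\wedge b}^\perp$ and let $w_m\in H_m$ be its truncation.
Define $u_1,u_2\in H_m$ by their values on the basis $x_0,\dots,x_{2m}$:
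$$\big(\sca{u_1,x_i},\sca{u_2,x_i}\big)=
\begin{cases}(\sca{w,x_i},0)&\text{if }\lambda(i)\not\le a,\\
(0,\sca{w,x_i})&\text{if }\lambda(i)\le a.\end{cases}$$
Then $u_1+u_2=w_m$. The Claim applies to $u_1$ with $d=a$. Since
$w\in E_{a\wedge b}^\perp$, it applies to $u_2$ with $d=b$. In both cases
$M\le D_m\nor{w}_1$. Hence
$$\nor{\tilde u_1+\tilde u_2-w}_1\le 2^{1-m}\nor{w}_1+\nor{w_m-w}_1,$$
and the right hand side tends to $0$.

For (iv), note that the triple $(0,a,\lambda(0))$ is used at some step $m$, so that
$\lambda(2m-1)=a$. Take $t=x_{2m-1}$, and apply the Claim with $d=b$ to the element
of $H_m$ which has the value $1$ at $t$ and $0$ at the other basis vectors.
\end{proof}

\section{Lattices of ideals}

We now isolate a condition under which the subspaces of Section 2 give rise to ideals.

\begin{definition}\label{diag}
A \emph{diagonal system} in a unital Banach algebra $\cl A$ consists of bounded families
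$(T_{\gamma,i})$ in $\cl A$ and $(\Phi_{\gamma,i})$ in $\cl A^*$, where $i=0,1,2,\dots$ and
$\gamma$ runs over a set $\Gamma$ of cardinality $\cc$, such that
$$\Phi_{\gamma,i}(AT_{\gamma',j}B)=\delta_{\gamma\gamma'}\,\delta_{ij}\,\beta_\gamma(A,B)
\qquad(A,B\in\cl A)$$
for some scalar functions $\beta_\gamma$ with $\beta_\gamma(1,1)=1$.
\end{definition}

It is essential here that $\beta_\gamma$ does not depend on $i$.

\begin{proposition}\label{quot}
Suppose that $\cl A$ has a diagonal system, and let $L$ be a countable lattice.
Then the power $L^\Gamma$ is a homomorphic image of a sublattice of $\Id(\cl A)$.
\end{proposition}

\begin{proof}
For $t,u\in\ell_1$ put $T_\gamma^t=\sum_it(i)T_{\gamma,i}$ and
$\Phi_\gamma^u=\sum_iu(i)\Phi_{\gamma,i}$. These depend linearly and continuously on
$t$ and $u$, and
\begin{equation}\label{pair}
\Phi_\gamma^u(AT_{\gamma'}^tB)=\delta_{\gamma\gamma'}\sca{u,t}\beta_\gamma(A,B).
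\end{equation}
Take the subspaces given by Proposition~\ref{model}. For $a=(a_\gamma)\in L^\Gamma$, let
$\cl I(a)$ be the closed ideal generated by all $T_\gamma^t$ with $\gamma\in\Gamma$ and
$t\in E_{a_\gamma}$. Let $\cl J(a)$ be the closed ideal consisting of those $S\in\cl A$
for which
$$\Phi_\gamma^u(ASB)=0\qquad(\gamma\in\Gamma,\ u\in E_{a_\gamma}^\perp,\ A,B\in\cl A).$$
By part (i) of Proposition~\ref{model}, both $\cl I$ and $\cl J$ preserve order.
Parts (ii) and (iii) then give
$$\cl I(a\vee b)=\cl I(a)\vee\cl I(b),\qquad \cl J(a\wedge b)=\cl J(a)\cap\cl J(b).$$
By \eqref{pair} and parts (i) and (iv), $\cl I(a)\subseteq\cl J(b)$ if and only if $a\le b$.
The intervals $[\cl I(a),\cl J(a)]$ of $\Id(\cl A)$ are therefore non-empty and pairwise
disjoint. If $\cl M$ lies in the interval of $a$ and $\cl N$ in that of $b$, then
$$\cl I(a\vee b)\subseteq\cl M\vee\cl N\subseteq\cl J(a\vee b),\qquad
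\cl I(a\wedge b)\subseteq\cl M\cap\cl N\subseteq\cl J(a\wedge b).$$
Hence the union of the intervals is a sublattice, and the map which sends
$[\cl I(a),\cl J(a)]$ to $a$ is a homomorphism onto $L^\Gamma$.
\end{proof}

\begin{theorem}\label{free}
If $\cl A$ has a diagonal system, then $\Id(\cl A)$ contains a free family of cardinality
$2^{\cc}$. No two distinct members of this family have closed sum.
\end{theorem}

\begin{proof}
Let $L$ be the free lattice on countably infinitely many generators.
We use Hausdorff's classical device for constructing independent families.
Identify $\Gamma$ with the set of finite subsets of $\bb R$. For each $\gamma\in\Gamma$,
fix an injection $y_\gamma$ from the power set of $\gamma$ into the set of generators of $L$.
For $Z\subseteq\bb R$ define $a^Z\in L^\Gamma$ by $a^Z_\gamma=y_\gamma(Z\cap\gamma)$.

Given finitely many distinct sets $Z$, there is a $\gamma$ which they meet in distinct sets.
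In this coordinate the corresponding elements $a^Z$ are distinct generators of $L$.
Thus $(a^Z)_{Z\subseteq\bb R}$ is a free family. The ideals $\cl I(a^Z)$ are mapped to it by
the homomorphism of Proposition~\ref{quot}, so they too form a free family.

Let $\cl X,\cl Y,\cl Z$ be distinct members of this family, and suppose that $\cl X+\cl Y$ is
closed. The modular law for linear subspaces gives
$$(\cl Y\vee\cl Z)\cap(\cl X+\cl Y)=\big((\cl Y\vee\cl Z)\cap\cl X\big)+\cl Y,$$
and the left hand side is closed. By freeness, the identity
$$(y\vee z)\wedge(x\vee y)=\big((y\vee z)\wedge x\big)\vee y$$
holds in every lattice. But it fails in the pentagon, for $y<z$ and $x$ a common complement
of $y$ and $z$.
\end{proof}

Two permanence properties will be needed in Section 5.

\begin{lemma}\label{perm}
Let $X$ be a Banach space. Each of the following conditions implies that $\cl B(X)$ has a
diagonal system:

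(i) $X$ contains a complemented copy of a space $Y$ such that $\cl B(Y)$ has a diagonal system;

(ii) $\cl B(X^*)$ has a diagonal system in which every $T_{\gamma,i}$ is an adjoint operator.
\end{lemma}

\begin{proof}
(i) Choose operators $U:Y\to X$ and $Q:X\to Y$ with $QU=1$. Use the operators
$UT_{\gamma,i}Q$ and the functionals $S\mapsto\Phi_{\gamma,i}(QSU)$, with the functions
$\beta_\gamma(QAU,QBU)$.

(ii) Use the preadjoints of the $T_{\gamma,i}$ and the functionals
$S\mapsto\Phi_{\gamma,i}(S^*)$, with the functions $\beta_\gamma(B^*,A^*)$.
\end{proof}

\section{Random sign vectors}

Throughout this section we fix exponents
$$1\le p<s<r\le2\qquad\text{and}\qquad r'/2<\alpha<s'/2 .$$
Note that $\alpha>1$. We use three standard estimates.
In the last two, $g$ is a uniformly distributed sign vector in $\ell_2^n$,
$0<\varepsilon<1$, and $c>0$ is an absolute constant.

\smallskip

(E1) If $\Xi$ is an $M\times n$ matrix of independent symmetric $\pm1$ entries, then
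$\bb E\nor{\Xi:\ell_2^n\to\ell_{s'}^M}\le C_s\max(n^{1/2},M^{1/s'})$
(Bennett, Goodman and Newman~\cite{bgn}).

(E2) If $\nor{y}_2\le1$, then
$\bb P(|\sca{y,g}|>\varepsilon/2)\le4e^{-c\varepsilon^2n}$ (Hoeffding's inequality).

(E3) If $W$ is a contraction on $\ell_2^n$, then
$\bb P(|\sca{Wg,g}-\tr W|>\varepsilon/2)\le4e^{-c\varepsilon^2n}$
(the Hanson--Wright inequality; see \cite{rv}).

\smallskip

\noindent The complex cases follow from the real ones by taking real and imaginary parts.

\begin{lemma}\label{rand}
There is a constant $C$, depending only on $s$, with the following property.
Let $k\in\bb N$ and $0<\varepsilon<1$. For all sufficiently large $n$, and
$N=\lfloor n^\alpha\rfloor$, there are sign vectors $g_{i,\omega}\in\ell_2^n$
($0\le i\le k$, $1\le\omega\le N$) such that, for all $i,j\le k$:

(a) $\big(\sum_\omega|\sca{y,g_{i,\omega}}|^{s'}\big)^{1/s'}\le C\nor{y}_2$
for every $y\in\ell_2^n$;

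(b) $|\sca{g_{i,\omega},g_{i,\nu}}|\le\varepsilon$ whenever $\omega\ne\nu$;

(c) for every contraction $W$ on $\ell_2^n$, all but at most $\varepsilon N$ of the indices
$\omega$ satisfy
$$\max_{\nu}\big|\sca{Wg_{j,\nu},g_{i,\omega}}-\delta_{ij}\delta_{\omega\nu}\tr W\big|
\le\varepsilon .$$
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly. For large $n$ we have
$(k+1)N\le n^{s'/2}$. Apply (E1) to the matrix whose rows are all the vectors
$n^{1/2}g_{i,\omega}$. By Markov's inequality, (a) holds with $C=2C_s$ with probability at
least $1/2$. Since $N$ grows polynomially, (E2) shows that the probability of (b) tends to $1$.
It remains to prove the same for (c).

Fix $i,j$ and write
$$\rho_W(\omega,\nu)=\sca{Wg_{j,\nu},g_{i,\omega}}-\delta_{ij}\delta_{\omega\nu}\tr W.$$
Let $\cl W$ be an $\varepsilon/4$-net in the set of contractions on $\ell_2^n$, with
$|\cl W|\le(12/\varepsilon)^{2n^2}$. Suppose that (c) fails for $i,j$. Since
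$|\rho_W-\rho_{W'}|\le2\nor{W-W'}$, there is a $W\in\cl W$ such that more than
$\varepsilon N$ indices $\omega$ satisfy $|\rho_W(\omega,\nu)|>\varepsilon/2$ for some $\nu$.
Put $m=\lceil\varepsilon N/2\rceil$. We can then choose successively pairs
$(\omega_1,\nu_1),\dots,(\omega_m,\nu_m)$ such that $\omega_l$ occurs in none of the earlier
pairs and
\begin{equation}\label{bad}
|\rho_W(\omega_l,\nu_l)|>\varepsilon/2\qquad(1\le l\le m).
\end{equation}

Now fix $W\in\cl W$, and fix a sequence of $m$ pairs in which each $\omega_l$ occurs in no
earlier pair. The first $l-1$ inequalities in \eqref{bad} do not involve $g_{i,\omega_l}$.
Conditionally on all the other vectors, the $l$-th inequality has probability at most
$4e^{-c\varepsilon^2n}$. This follows from (E3) if $(j,\nu_l)=(i,\omega_l)$, and from (E2)
otherwise. Summing over $i$, $j$, $W$ and the sequences of pairs, we see that (c) fails with
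probability at most
$$(k+1)^2(12/\varepsilon)^{2n^2}\big(4N^2e^{-c\varepsilon^2n}\big)^m .$$
This tends to $0$, because $\log N=o(n)$ and $m/n\to\infty$.
\end{proof}

Let $V$ be the $\ell_r$-sum of the spaces $\ell_2^n$, $n=1,2,4,8,\dots$.
We identify each $\ell_2^n$ with the corresponding summand.

We choose powers of two $n_1<n_2<\cdots$ inductively. Write
$N_k=\lfloor n_k^\alpha\rfloor$ and
$$M_k=N_1+\dots+N_{k-1},\qquad \varepsilon_k=(k+1+M_k)^{-1},$$
and take $n_k$ so large that $N_k\ge kM_k$ and Lemma~\ref{rand} applies with $k$ and
$\varepsilon_k$. Partition $\bb N$ into consecutive intervals $\Omega_k$ of lengths $N_k$, and
index the vectors supplied by the lemma as
$$g_{i,\omega}\in\ell_2^{n_k}\subseteq V\qquad(0\le i\le k,\ \omega\in\Omega_k).$$
For $i>k$ and $\omega\in\Omega_k$ put $g_{i,\omega}=0$. By the dual form of (a), and because
$s<r$, the formula $G_ie_\omega=g_{i,\omega}$ defines an operator
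$$G_i:\ell_s\to V,\qquad\nor{G_i}\le C.$$

The next proposition says that, on the smaller space $\ell_p$, no operator can carry one of
these families to another.

\begin{proposition}\label{asym}
Let $W_k:V\to\ell_2^{n_k}$ be uniformly bounded operators, and let $\theta_k$ be the normalised
trace of the restriction of $W_k$ to $\ell_2^{n_k}$. Let $(b_\omega)_{\omega\in\bb N}$ be a
bounded family in $\ell_p$. Then, for all $i$ and $j$,
$$\lim_{k\to\infty}\frac1{N_k}\sum_{\omega\in\Omega_k}
\big|\sca{W_kG_jb_\omega,g_{i,\omega}}-\delta_{ij}\theta_k\,b_\omega(\omega)\big|=0 .$$
\end{proposition}

\begin{proof}
We may assume that $\nor{W_k}\le1$, $\nor{b_\omega}_p\le1$ and $k\ge i,j$.
For $\omega\in\Omega_k$ define a sequence $c_\omega$ by
$$c_\omega(\nu)=\sca{W_kg_{j,\nu},g_{i,\omega}}-\delta_{ij}\delta_{\omega\nu}\theta_k
\qquad(\nu\in\bb N).$$
Since $\nor{G_j}\le C$, we have $\nor{c_\omega}_{s'}\le C+1$. The summand in the statement is
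$$|\sca{b_\omega,c_\omega}|\le\nor{c_\omega}_{p'}
\le(C+1)^{s'/p'}\nor{c_\omega}_\infty^{1-s'/p'},$$
where $0\le s'/p'<1$. It therefore suffices to show, for each $\eta>0$, that only $o(N_k)$ indices
$\omega\in\Omega_k$ satisfy $\nor{c_\omega}_\infty>\eta$.
For each such $\omega$ choose one index $\nu$ with $|c_\omega(\nu)|>\eta$, and call it the
witness of $\omega$.

As soon as $\varepsilon_k\le\eta$, property (c) shows that at most $\varepsilon_kN_k$ indices have
their witness in $\Omega_k$. By (a), applied to $y=W_kg_{j,\nu}$, an index $\nu\notin\Omega_k$ is
the witness of at most $(C/\eta)^{s'}$ indices. So we need only show that there are $o(N_k)$
witnesses outside $\Omega_k$. At most $M_k\le N_k/k$ of them lie in the earlier intervals.

Let $\Theta$ be the set of witnesses in the later intervals; thus $|\Theta|\le N_k$.
For $l>k$, property (b) shows that the Gram matrix of
$(g_{j,\nu})_{\nu\in\Theta\cap\Omega_l}$ has norm at most $1+\varepsilon_lN_k\le2$.
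Since $r\le2$, it follows that
$$\Big\Vert\sum_{\nu\in\Theta}t(\nu)g_{j,\nu}\Big\Vert_V\le\sqrt2\,\nor{t}_r
\qquad(t\in\ell_r(\Theta)).$$
Put $y_\nu=W_kg_{j,\nu}$, so that $\nor{y_\nu}_2>\eta$ for $\nu\in\Theta$. By duality,
$$\sum_{\nu\in\Theta}|\sca{y_\nu,z}|^{r'}\le2^{r'/2}$$
for every sign vector $z\in\ell_2^{n_k}$. We average over $z$. The mean of
$|\sca{y_\nu,z}|^2$ is $\nor{y_\nu}_2^2/n_k$, and $r'\ge2$, so Jensen's inequality gives
$$|\Theta|\le(2n_k/\eta^2)^{r'/2}.$$
This is $o(N_k)$, because $r'/2<\alpha$.
\end{proof}

\section{The classical spaces}

We first describe the structure in a Banach space which allows Proposition~\ref{asym} to be
applied.

\begin{proposition}\label{crit}
Let $X$ be a Banach space, let $1\le p<r\le2$, and let $V$ be as in Section 4.
Suppose that there are bounded operators $P:X\to\ell_p$, $R:V\to X$ and
$\pi_n:X\to\ell_2^n$ ($n=1,2,4,\dots$) such that:

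(1) $Px_\omega=e_\omega$ for some bounded sequence $(x_\omega)$ in $X$;

(2) $\pi_nRy=y$ for $y\in\ell_2^n$;

(3) $|\sca{\pi_nx,z}|\le K\nor{x}$ for some constant $K$, all $n$, all $x\in X$ and all sign
vectors $z\in\ell_2^n$;

(4) the operators $U$ with $\sup_n\nor{\pi_nU}<\infty$ are norm dense in $\cl B(V,X)$.

\noindent Then $\cl B(X)$ has a diagonal system. If $X$ is a dual space and $P$ is weak*
continuous (where $\ell_1=c_0^*$), then the system can be chosen to consist of adjoint operators.
\end{proposition}

\begin{proof}
Choose $s$ and $\alpha$, and keep the notation of Section 4. Let $\Gamma$ be a family of $\cc$
infinite subsets of $\bb N$, any two of which have finite intersection. For $\gamma\in\Gamma$, let
$\cl U_\gamma$ be a free ultrafilter on $\bb N$ containing $\gamma$, and let
$D_\gamma:\ell_p\to\ell_s$ be multiplication by the characteristic function of
$\bigcup_{k\in\gamma}\Omega_k$. Define
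$$T_{\gamma,i}=RG_iD_\gamma P,\qquad
\Phi_{\gamma,i}(S)=\lim_{k\to\cl U_\gamma}\frac1{N_k}\sum_{\omega\in\Omega_k}
\sca{\pi_{n_k}Sx_\omega,g_{i,\omega}} .$$
Both families are bounded, the second by (1) and (3).

For $U\in\cl B(V,X)$, let $\theta_k(U)$ be the normalised trace of the restriction of
$\pi_{n_k}U$ to $\ell_2^{n_k}$. This is the mean of $\sca{\pi_{n_k}Uz,z}$ over the sign vectors
$z$, so $|\theta_k(U)|\le K\nor{U}$.

Fix $i,j,\gamma'$ and $B\in\cl B(X)$. The sequences $b_\omega=D_{\gamma'}PBx_\omega$ form a bounded
family in $\ell_p$. By (3), the linear functionals
$$\Delta_k(U)=\frac1{N_k}\sum_{\omega\in\Omega_k}
\big(\sca{\pi_{n_k}UG_jb_\omega,g_{i,\omega}}-\delta_{ij}\theta_k(U)b_\omega(\omega)\big)$$
on $\cl B(V,X)$ are uniformly bounded. By Proposition~\ref{asym}, $\Delta_k(U)\to0$ whenever
$\sup_n\nor{\pi_nU}<\infty$. By (4) the same holds for every $U$, and in particular for $U=AR$
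with $A\in\cl B(X)$.

For $\omega\in\Omega_k$, the number $b_\omega(\omega)$ equals $(PBx_\omega)(\omega)$ if
$k\in\gamma'$, and is $0$ otherwise. Moreover, $\gamma'\in\cl U_\gamma$ if and only if
$\gamma'=\gamma$. Passing to the limit along $\cl U_\gamma$, we obtain the formula of
Definition~\ref{diag} with
$$\beta_\gamma(A,B)=\lim_{k\to\cl U_\gamma}\theta_k(AR)\,
\frac1{N_k}\sum_{\omega\in\Omega_k}(PBx_\omega)(\omega).$$
Conditions (1) and (2) give $\beta_\gamma(1,1)=1$.

For the last assertion, note that $D_\gamma$ is weak* continuous. So is $RG_i$, since its domain
$\ell_s$ is reflexive.
\end{proof}

Conditions (3) and (4) are automatic when the $\pi_n$ are uniformly bounded.
The weaker form is needed for $L_1$.

\begin{theorem}\label{main}
Let $X$ be a Banach space which contains a complemented copy of one of the following spaces:

(i) $\ell_p\oplus\ell_q$ with $1\le p<q<\infty$, or $\ell_p\oplus c_0$ with $1<p<\infty$;

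(ii) $L_p$ with $1\le p<\infty$, $p\ne2$;

(iii) $C(K)$, where $K$ is a compact Hausdorff space which is not scattered
(for example $C[0,1]$, $\ell_\infty$ or $L_\infty$).

\noindent Then the lattice of closed ideals of $\cl B(X)$ contains a free lattice on $2^{\cc}$
generators, and the sum of any two distinct generators is not closed. In particular, this lattice
satisfies no non-trivial lattice identity, and so is not modular.
\end{theorem}

\begin{proof}
By Theorem~\ref{free} and Lemma~\ref{perm}(i), it is enough to find a diagonal system in
$\cl B(X)$ when $X$ is one of the listed spaces.

\smallskip

(i) First let $X=\ell_p\oplus\ell_q$ with $1\le p<2$ and $p<q<\infty$. By a theorem of
Pe{\l}czy\'nski~\cite{pel}, $\ell_q$ is isomorphic to the $\ell_q$-sum $Y$ of the spaces
$\ell_2^n$, $n=1,2,4,\dots$. So we may take $X=\ell_p\oplus Y$. Put $r=\min(q,2)$, let $R$ be the
inclusion of $V$ in $Y$, and let $P$ and $\pi_n$ be the coordinate projections.
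Then Proposition~\ref{crit} applies.

The dual of each of the remaining spaces in (i) is of the form just considered, and its coordinate
projection $P$ is weak* continuous. These spaces are therefore covered by Lemma~\ref{perm}(ii).

\smallskip

(ii) For $1<p<\infty$, the space $L_p$ contains a complemented copy of $\ell_p\oplus\ell_2$
(see \cite{woj}), so only $p=1$ needs a proof. For use in (iii), we consider $X=L_1(\mu)$ for an
arbitrary atomless probability measure $\mu$. Take $p=1$ and $r=2$, so that $V$ is a Hilbert space.

By successive halving we obtain a Haar system $(h_{n,a})$, where $n=1,2,4,\dots$ and $1\le a\le n$.
It is orthonormal in $L_2(\mu)$. For each $n$, the functions $h_{n,1},\dots,h_{n,n}$ have disjoint
supports, on which they take the values $\pm n^{1/2}$. Let $R$ send the $a$-th unit vector of
$\ell_2^n$ to $h_{n,a}$, and put
$$\pi_nf=\Big(\int fh_{n,a}\,d\mu\Big)_{a=1}^n .$$
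Then $R$ is a contraction and (2) holds. If $z$ is a sign vector, then
$|\sum_az(a)h_{n,a}|\le1$, which gives (3). For (1), take disjoint sets $F_\omega$ of positive
measure, and put $Pf=(\int_{F_\omega}f\,d\mu)_\omega$ and
$x_\omega=\chi_{F_\omega}/\mu(F_\omega)$.

To verify (4) we use the factorisation theorem of Maurey \cite{mau} (see also
\cite[III.H]{woj}): every bounded operator $U$ from a Hilbert space into $L_1(\mu)$ has the form
$Uy=w\cdot U_0y$, where $w\in L_2(\mu)$ and $U_0$ is bounded into $L_2(\mu)$.
Let $w_m=w\chi_{\{|w|\le m\}}$ and $U_my=w_m\cdot U_0y$ for $m\ge1$. Then
$$\nor{U-U_m}\le\nor{w-w_m}_2\nor{U_0}\to0,$$
while Bessel's inequality gives $\nor{\pi_nU_m}\le m\nor{U_0}$ for all $n$.
Thus Proposition~\ref{crit} applies.

\smallskip

(iii) Since $K$ is not scattered, it carries an atomless regular probability measure $\mu$
(see \cite{sem}). Regard $L_1(\mu)$ as a subspace of $M(K)=C(K)^*$, and let $Q$ be the contractive
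projection onto it given by the Lebesgue decomposition. Take $R$ as in (ii), and replace $\pi_n$ by
$\pi_nQ$. Conditions (2) and (3) remain true. So does (4), since for $U:V\to M(K)$ we may
approximate $QU$ as above and leave $(1-Q)U$ unchanged.

Choose continuous functions $0\le f_\omega\le1$ on $K$ with disjoint supports, and points
$t_\omega$ with $f_\omega(t_\omega)=1$. Let $P:M(K)\to\ell_1$ be the adjoint of the embedding
$c_0\to C(K)$, $e_\omega\mapsto f_\omega$. The point masses at the $t_\omega$ satisfy (1).
Proposition~\ref{crit} and Lemma~\ref{perm}(ii) complete the proof.
\end{proof}

Recall \cite{pie} that an operator ideal $\mathfrak I$ assigns to each pair of Banach spaces a
subspace $\mathfrak I(E,F)\subseteq\cl B(E,F)$ containing the finite rank operators, and that these
subspaces are stable under composition with bounded operators. The ideal is closed if all its
components are norm closed. Sums of operator ideals are formed componentwise.

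\begin{corollary}
There are two closed operator ideals whose sum is not closed.
\end{corollary}

\begin{proof}
Let $X=\ell_1\oplus\ell_2$, and let $\cl I_1,\cl I_2$ be closed ideals of $\cl B(X)$ whose sum is
not closed; both are non-zero. Let $\mathfrak I_m(E,F)$ be the closed linear span of the operators
$ASB$ with $S\in\cl I_m$, $B\in\cl B(E,X)$ and $A\in\cl B(X,F)$. Then $\mathfrak I_m$ is a closed
operator ideal and $\mathfrak I_m(X,X)=\cl I_m$, for $m=1,2$.
\end{proof}

\begin{remarks}
\textbf{(i)} If $X$ is separable, then $\cl B(X)$ has cardinality at most $\cc$. The number of
generators in Theorem~\ref{main} is then the largest possible.

\smallskip

\noindent\textbf{(ii)} Proposition~\ref{quot} gives more for these spaces: the $\cc$-th power of
every countable lattice is a homomorphic image of a sublattice of $\Id(\cl B(X))$. We do not know
whether every countable lattice is isomorphic to a sublattice.

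\smallskip

\noindent\textbf{(iii)} The theorem does not cover $\ell_1\oplus c_0$, or $C(K)$ for scattered $K$.
Some restriction on $K$ is necessary, since $\cl B(c_0)$ has only three closed ideals.
\end{remarks}

\end{document}
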